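\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\LL{\mathbb{L}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cI{\mathcal{I}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\m{\mathfrak{M}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\diag}{diag}

\title[Maximal regularity without weights]{Maximal regularity of abstract
integro-differential equations without weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

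\keywords{Maximal regularity, Banach function spaces, Besov spaces,
Triebel-Lizorkin spaces, Fourier multipliers, atomic decomposition}
\subjclass[2020]{42B37, 42B20, 42A45, 45N05}

\begin{document}

\begin{abstract}
We give a short proof of Kr\'ol's theorem on the maximal regularity of
degenerate second-order integro-differential equations in Banach function
spaces, and in the Besov and Triebel-Lizorkin scales built on them. It rests on
one bilinear inequality, proved directly by decomposing both functions into
atoms. No weighted theory, extrapolation theorem, weak type estimate for
singular integrals or sparse domination is used.

The proof needs one derivative fewer of the convolution symbol in the
extrapolation statement. We also show by an example that a supplementary
assertion on strong solutions needs an additional hypothesis, and we prove it
under that hypothesis.
\end{abstract}

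\maketitle

\section{Introduction and outline of the argument}\label{intro}

Operator-valued Fourier multipliers have been a standard route to maximal
regularity since Amann \cite{Am97} treated Besov spaces and Weis \cite{We01}
treated $L^p$-spaces. Aparicio and Keyantuo \cite{ApKe20,KeAp20} followed this
route for equations of the form
\begin{equation}\label{P}
\partial P\partial u+B\partial u+Au+c\ast u=f\qquad\text{in }\cS'(\R;X),
\end{equation}
where $A,B,P$ are closed operators on a Banach space $X$. Kr\'ol
\cite[Theorem 5.4 and Corollary 5.5]{Kr22} replaced $L^p$ by any Banach
function space $\Phi$ such that the Hardy-Littlewood operator $M$ is bounded on
$\Phi$ and on its associate space $\Phi'$. A periodic version is due to Kr\'ol
and Sarnowski \cite{KrSa23}.

We reprove Kr\'ol's result as Theorem \ref{main}. For the model equation
$\partial u+Au=f$ it says the following.

\smallskip
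{\it Let $A$ be invertible and bisectorial, and let $\Phi$ be as above. Then the
equation has maximal regularity in the Besov and Triebel-Lizorkin spaces built
on $\Phi$. If $X$ is a UMD space and $A$ is $R$-bisectorial, then it also has
maximal regularity in $\Phi(X)$, and the solutions are strong.}
\smallskip

There are two difficulties. One has to estimate multipliers in $\Phi(X)$, and
one has to define and compose them on spaces in which test functions are not
dense. In \cite{Kr22} both are handled through Muckenhoupt weights. The proof
there combines weighted Calder\'on-Zygmund theory, several applications of the
Rubio de Francia algorithm, density in norm and weak topologies, a lifting
theorem and, for UMD spaces, the weighted multiplier theorem of
\cite{FaHyLi20}. We replace all of this by three observations.

\begin{itemize}
\item[(a)] The Fourier transform of every distribution involved is the
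derivative of a continuous function, so it can be multiplied by a $C^1$ symbol.
Uniqueness and all identities between multipliers become algebra.
\item[(b)] An $L^p$-bounded Mihlin multiplier $T$ satisfies
\[
\Big|\int\langle Tf,g\rangle\Big|\lesssim\int\big(Mf\,M^2g+M^2f\,Mg\big).
\]
To see this, expand $f$ and $g$ into atoms and, in each pair of atoms, use the
cancellation of the shorter one.
\item[(c)] Applied to diagonal symbols, (b) gives $\ell^r$-valued estimates.
These cover the Triebel-Lizorkin spaces. Applied to disjoint pieces of one
function, they also extend $T$ to the whole of $\Phi(X)$.
\end{itemize}

For arbitrary $X$, the only substantial results we quote are the
Hardy-Littlewood theorem on $L^r$ and the Lorentz-Luxemburg theorem. For UMD
spaces we add Weis' unweighted multiplier theorem.

The ingredients have precedents. The device in (a) goes back to Bochner's
generalized Fourier transforms \cite{Bo32}. The inequality in (b) is not new as
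a statement. Lerner \cite{Le04} obtained a stronger one in the scalar case, with
$\int Mf\,Mg$ on the right, and Rutsky \cite{Ru14} collects several proofs of
the resulting bound in $\Phi$. For operator-valued kernels one can use sparse
domination \cite{LeOm20,Lo21}. Those arguments first establish a weak type
$(1,1)$ estimate and then use local sharp maximal functions, $A_\infty$ weights
or a stopping-time recursion. Allowing the harmless operator $M^2$ lets us omit
both stages. The atomic decomposition we use is the classical one (cf.\
\cite{Co74}), and both arguments of a bilinear form are decomposed, recursively,
in \cite{CCDO17}. Passing to $\ell^r$-valued kernels is the method of
\cite{BeCaPa62}. Our treatment of UMD spaces adapts the usual proof of the
Marcinkiewicz theorem, as in \cite{We01,FaHyLi20}.

Our statement differs from that of \cite{Kr22} as follows. In the extrapolation
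of $L^p$-maximal regularity we need two derivatives of $\hat c$ instead of
three, and the result for Besov spaces is obtained for Triebel-Lizorkin spaces
as well. On the other hand, one supplementary assertion of \cite{Kr22} is false
as stated. It says that $\partial u$ belongs to the same space as $f$ whenever
$\xi a(\xi)$ is bounded in $\cL(X)$, where $a$ is the symbol of the solution
operator. We prove this for the Besov and Triebel-Lizorkin scales. For $\Phi$
itself we give a counterexample, and we prove the assertion under an additional
hypothesis which is necessary already for $\Phi=L^p$.

Section \ref{spaces} introduces the spaces and contains (a). Section \ref{est}
contains (b), and Section \ref{mult} contains (c) and the multiplier theorem.
The main theorem is proved in Section \ref{app}. Section \ref{cases} treats the
model equation and the counterexample.

\section{Function spaces}\label{spaces}

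\subsection{The three scales}
Banach spaces are complex, $|\cdot|$ denotes the norm of a vector,
$\dot\R:=\R\setminus\{0\}$, and $\hat f(\xi):=\int e^{-it\xi}f(t)\ud t$. We write
$Mf(t)$ for the supremum of the averages of $|f|$ over bounded open intervals
containing $t$, and $M^2f:=M(Mf)$.

A Banach function space $\Phi$ over $\R$ (see \cite[Chapter 1]{BeSh88}) is called
\emph{admissible} if $M$ is bounded on $\Phi$ and on $\Phi'$. For example, $L^r$
is admissible for $1<r<\infty$. From now on $\Phi$ is admissible. We use Fatou's
lemma in $\Phi$ and the Lorentz-Luxemburg formula
\begin{equation}\label{LL}
\|f\|_\Phi=\sup\Big\{\int|f|h:\ 0\le h\in L^\infty_c,\ \|h\|_{\Phi'}\le1\Big\}.
\end{equation}
The space $\Phi(X)$ consists of the strongly measurable $f:\R\to X$ with
$|f|\in\Phi$. Put $\omega(t):=(1+|t|)^{-1}$. Since $\omega\le M\one_{(0,1)}$, we
have $\omega\in\Phi\cap\Phi'$. Hence
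\begin{equation}\label{emb}
\Phi(X)\hookrightarrow L^1_\omega(X):=L^1(\R,\omega\ud t;X).
\end{equation}

Fix $\psi\in\cD(\R)$ with $\psi=1$ on $[-1,1]$ and $\supp\psi\subset[-2,2]$. Set
\[
\varphi:=\psi-\psi(2\,\cdot),\qquad
\varphi_j:=\varphi(2^{-j}\cdot)\quad(j\in\Z),\qquad
\zeta_N:=\sum_{|j|\le N}\varphi_j .
\]
Recall that $\zeta_N(D)g\to g$ in $L^p(X)$ for $g\in L^p(X)$ and $1<p<\infty$.
Let $\psi_0:=\psi$, $\psi_j:=\varphi_j$ for $j\ge1$, and $\psi_{-1}:=0$. For
$j\ge0$ the function $\chi_j:=\psi_{j-1}+\psi_j+\psi_{j+1}$ equals $1$ on
$\supp\psi_j$. On $\supp\chi_j$ we have $|\xi|\le2^{j+2}$ and
$1+|\xi|\simeq2^j$.

For $s\in\R$, $q\in[1,\infty]$ and $r\in(1,\infty)$, the spaces $B^{s,q}_\Phi(X)$
and $F^{s,r}_\Phi(X)$ consist of the $f\in\cS'(X)$ for which
\[
\big\|(2^{js}\psi_j(D)f)_{j\ge0}\big\|_{\LL(X)}<\infty,
\]
where $\LL(X):=\ell^q(\Phi(X))$ and $\LL(X):=\Phi(\ell^r(X))$, respectively. We
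call these the \emph{dyadic} spaces. The letter $\E$ stands for $\Phi$ or for a
dyadic space. In a dyadic space
$\|\psi_j(D)f\|_{\Phi(X)}\le2^{-js}\|f\|_{\E(X)}$, so \eqref{emb} gives
$\E(X)\subset L^1_\omega(X)$ when $s>0$.

\subsection{The meaning of $m(D)$}
Let
\[
\cG(X):=\{f\in\cS'(X):\ \hat f=h'\text{ for some }h\in C(\R;X)\}.
\]
A \emph{symbol} is a function $m\in C^1(\dot\R;\cL(X,Y))$. For
$h\in C(\dot\R;X)$ define a distribution on $\dot\R$ by
\begin{equation}\label{prod}
m\,h':=(mh)'-m'h .
\end{equation}
It depends only on $h'$, and it is again the derivative of a continuous
function. It is the usual product if $h'$ is continuous or $m$ is smooth. The
same formula on $\R$ shows that $\cG$ is stable under $\partial$, under $\eta(D)$
for $\eta\in\cD(\R)$, and under bounded operators between the range spaces.

For $f\in\cG(X)$ we say that \emph{$m(D)f$ is defined and equals $g$} if
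\[
g\in\cG(Y)\qquad\text{and}\qquad\hat g=m\hat f\quad\text{on }\dot\R .
\]

\begin{lemma}\label{calc}
\begin{itemize}
\item[(i)] The spaces $L^1_\omega(X)$ and $\E(X)$ are contained in $\cG(X)$.
\item[(ii)] There is at most one $g$ as above.
\item[(iii)] For composable symbols, $n(m\hat f)=(nm)\hat f$ on $\dot\R$.
\item[(iv)] If $f_k\to f$ in $L^1_\omega(X)$ and $m(D)f_k\to g$ in
$L^1_\omega(Y)$, then $m(D)f=g$.
\end{itemize}
\end{lemma}

\begin{proof}
For $f\in L^1_\omega(X)$ the function
\[
h(\xi):=\int\frac{1-e^{-it\xi}}{it}f(t)\ud t
\]
is continuous, and $|h(\xi)|\le(2+|\xi|)\|f\|_{L^1_\omega}$. We have $h'=\hat f$
for $f\in L^1(X)$, and by density for all $f\in L^1_\omega(X)$. Convergence of
$f_k$ in $L^1_\omega$ thus gives locally uniform convergence of the primitives,
and (iv) follows from \eqref{prod}.

If $f$ lies in a dyadic space, then $\hat f$ agrees on $(-2^N,2^N)$ with the
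transform of $\sum_{j\le N}\psi_j(D)f\in L^1_\omega(X)$. The primitives which
vanish at $0$ patch together, and (i) follows.

A continuous function on $\R$ whose derivative vanishes on $\dot\R$ is constant.
This is (ii).

For (iii), let $\hat f=h'$ and $H'=m'h$ on $\dot\R$. Then $mh'=(mh-H)'$, so
\[
n(mh')=(nmh-nH)'-n'(mh-H)=(nmh)'-(nm)'h .\qedhere
\]
\end{proof}

For $1<p<\infty$ we call $m$ an \emph{$L^p$-multiplier} if $m(D)f$ is defined and
lies in $L^p(Y)$ for every $f\in L^p(X)$. By (iv) and the closed graph theorem,
$m(D)$ is then bounded. Conversely, by (iv), an $L^p$-estimate on a dense
subspace suffices, so this is the usual notion. In particular, if $m=\hat\kappa$
with $\kappa\in L^1(\cL(X,Y))$, then $m(D)f=\kappa\ast f$ on $L^p(X)$.

An $L^p$-multiplier is a bounded function. Indeed, fix $\xi\neq0$ and let
$f_\eps(t):=e^{i\xi t}\phi(\eps t)x$ with $0\ne\hat\phi\in\cD(\R)$. As
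$\eps\to0$, we have $e^{-i\xi t/\eps}(m(D)f_\eps)(t/\eps)\to\phi(t)m(\xi)x$
pointwise. Fatou's lemma gives $|m(\xi)x|\le\|m(D)\|\,|x|$.

\section{The extrapolation estimate}\label{est}

We write $m\in\m_2$ if $m\in C^2(\dot\R;\cL(X,Y))$ and
\[
[m]:=\max_{l=0,1,2}\,\sup_{\xi\ne0}\|\xi^lm^{(l)}(\xi)\|<\infty .
\]
We write $m\in\widetilde\m_2$ if, moreover, $m'$ and $m''$ are bounded near $0$
and $m$ extends continuously to $0$.

\subsection{Kernels and atoms}
Both lemmas in this subsection are standard.

\begin{lemma}\label{kernel}
Let $\sigma:\R\to\cL(X,Y)$ be continuous, of class $C^2$ on $\dot\R$, and
supported in $[-4\lambda,4\lambda]$. Assume that
$\|\sigma^{(l)}\|\le K\lambda^{-l}$ on $\dot\R$ for $l=0,1,2$. Then
$\kappa:=\cF^{-1}\sigma$ satisfies
\[
\|\kappa(t)\|+\lambda^{-1}\|\kappa'(t)\|\lesssim K\lambda(1+\lambda|t|)^{-2}.
\]
\end{lemma}

\begin{proof}
By scaling we may take $\lambda=1$. Clearly $\|\kappa\|\lesssim K$. Integrate by
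parts twice on each half-line. The first boundary terms cancel by continuity,
and all the remaining terms are $O(Kt^{-2})$. For $\kappa'$, replace $\sigma$ by
$i\xi\sigma$.
\end{proof}

An \emph{atom} on a bounded interval $I$ is a strongly measurable function
$\alpha$ with $|\alpha|\le\one_I$ and $\int\alpha=0$. For $f\in L^\infty_c(X)$ and
$k\in\Z$, the set $\Omega_k(f):=\{Mf>2^k\}$ is open and bounded. Let $\cI_k(f)$ be
the family of its component intervals. Note that
\begin{equation}\label{layer}
\sum_{k\in\Z}2^k\one_{\Omega_k(f)}\le2Mf .
\end{equation}

\begin{lemma}\label{atoms}
Let $f\in L^\infty_c(X)$ and $1<p<\infty$. There are atoms $\alpha_{k,I}$ on $I$
such that
\[
f=3\sum_{k\in\Z}2^k\sum_{I\in\cI_k(f)}\alpha_{k,I},
\]
where the iterated series converges in $L^p(X)$.
\end{lemma}

\begin{proof}
Let $F_k$ equal $f$ outside $\Omega_k(f)$, and equal the average of $f$ over $I$
on each $I\in\cI_k(f)$. At the endpoints of $I$ we have $Mf\le2^k$. Hence
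$|F_k|\le2^k$ almost everywhere. Also $\|F_k\|_1\le\|f\|_1$, so $F_k\to0$ in
$L^p$ as $k\to-\infty$, while $F_k=f$ for large $k$.

The difference $F_{k+1}-F_k$ is bounded by $3\cdot2^k$ and vanishes outside
$\Omega_k(f)$. Each interval of $\cI_{k+1}(f)$ lies in an interval of $\cI_k(f)$,
so this difference has integral zero over every $I\in\cI_k(f)$. Take
$\alpha_{k,I}:=(3\cdot2^k)^{-1}(F_{k+1}-F_k)\one_I$.
\end{proof}

\subsection{The bilinear inequality}

\begin{theorem}\label{bilinear}
Let $m\in\m_2$ be an $L^p$-multiplier for some $p\in(1,\infty)$. Put $T:=m(D)$
and $K:=[m]+\|T\|_{\cL(L^p(X),L^p(Y))}$. Then, for $f\in L^\infty_c(X)$ and
$g\in L^\infty_c(Y^*)$,
\[
\Big|\int\langle Tf,g\rangle\Big|\lesssim K\int\big(Mf\,M^2g+M^2f\,Mg\big),
\]
with an absolute constant.
\end{theorem}

\begin{proof}
We may assume $K=1$. Write $\Lambda(f,g):=\int\langle Tf,g\rangle$, so that
$|\Lambda(f,g)|\le\|f\|_p\|g\|_{p'}$.

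{\it The kernel.} Lemma \ref{kernel} applies to
$\kappa_j:=\cF^{-1}(m\varphi_j)$ with $\lambda=2^j$. It gives
$\sum_{j\in\Z}\|\kappa_j(t)\|\lesssim|t|^{-1}$. It also shows that
$\kappa:=\sum_j\kappa_j$ satisfies, for $|\tau|\le|t|/2$,
\begin{equation}\label{holder}
\|\kappa(t-\tau)-\kappa(t)\|
\lesssim\sum_{j\in\Z}\frac{2^j\min(1,2^j|\tau|)}{(1+2^j|t|)^2}
\le\sum_{j\in\Z}\frac{2^{3j/2}|\tau|^{1/2}}{(1+2^j|t|)^2}
\lesssim\frac{|\tau|^{1/2}}{|t|^{3/2}} .
\end{equation}
Since $\sum_{|j|\le N}\kappa_j\ast f=\zeta_N(D)Tf\to Tf$ in $L^p(Y)$, we get
\[
\Lambda(f,g)=\iint\langle\kappa(t-\tau)f(\tau),g(t)\rangle\ud\tau\ud t
\]
for bounded $f$ and $g$ with disjoint compact supports.

{\it One atom.} For an interval $I$ with centre $t_I$ let
$w_I(t):=(1+|t-t_I|/|I|)^{-3/2}$. Let $\alpha$ be an atom on $I$. Let $E$ be a
finite union of bounded intervals, each of length at least $|I|$, and let
$|G|\le\one_E$. We claim that
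\begin{equation}\label{one}
|\Lambda(\alpha,G)|\lesssim\int_Ew_I
\qquad\text{and}\qquad
|\Lambda(G,\alpha)|\lesssim\int_Ew_I .
\end{equation}
Here the first argument is $X$-valued and the second is $Y^*$-valued.

Split $G=G\one_{3I}+G\one_{\R\setminus3I}$. For the second part, use
$\int\alpha=0$ to subtract the value of the kernel at the centre of $I$. Then
\eqref{holder} gives \eqref{one} for this part. The first part vanishes unless $E$
meets $3I$, and in that case $|E\cap5I|\ge|I|$. So $L^p$-boundedness bounds its
contribution by $3|I|\lesssim\int_Ew_I$. This proves \eqref{one}.

{\it Summation.} Expand $f$ in $L^p$ and $g$ in $L^{p'}$ by Lemma \ref{atoms},
with atoms $\alpha_{k,I}$ and $\beta_{l,J}$. By continuity of $\Lambda$, it is
enough to estimate
\[
\sum_{k,I}\sum_{l,J}2^k2^l\Lambda(\alpha_{k,I},\beta_{l,J}),
\]
where $(k,I)$ and $(l,J)$ range over arbitrary finite sets of indices. Consider
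first the terms with $|J|\ge|I|$. For fixed $k,I,l$ the intervals $J$ are
disjoint, so \eqref{one} applies to $G:=\sum_{|J|\ge|I|}\beta_{l,J}$, with
$E\subset\Omega_l(g)$. Moreover,
$w_I\lesssim\sum_{n\ge0}2^{-3n/2}\one_{2^nI}$, so that
$\int w_Ih\lesssim\int_IMh$ for every $h\ge0$. Using \eqref{layer} twice, we bound
the sum of these terms by a constant times
\[
\sum_{k,I}2^k\sum_l2^l\int_{\Omega_l(g)}w_I
\lesssim\sum_{k,I}2^k\int w_I\,Mg
\lesssim\sum_k2^k\int_{\Omega_k(f)}M^2g
\lesssim\int Mf\,M^2g .
\]
For the terms with $|I|>|J|$, exchange the roles of $f$ and $g$ and use the second
inequality in \eqref{one}.
\end{proof}

\begin{corollary}\label{apriori}
Under the same assumptions,
\[
\|m(D)f\|_{\Phi(Y)}\le C_\Phi K\|f\|_{\Phi(X)}\qquad(f\in L^p(X)\cap\Phi(X)),
\]
where $C_\Phi$ depends only on the norms of $M$ on $\Phi$ and $\Phi'$.
\end{corollary}

\begin{proof}
Let $f\in L^\infty_c(X)$ and $0\le h\in L^\infty_c$. Since $L^\infty(Y^*)$ is
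norming for $L^1(Y)$, the supremum over $|g|\le h$ in Theorem \ref{bilinear}
gives
\[
\int|Tf|h\lesssim K\|M^2f\|_\Phi\|M^2h\|_{\Phi'} .
\]
Now use \eqref{LL}. For general $f$, the truncations
\begin{equation}\label{trunc}
f^{[n]}:=f\,\one_{\{t:\ |t|\le n,\ |f(t)|\le n\}}
\end{equation}
converge to $f$ in $L^p(X)$. A subsequence of $Tf^{[n]}$ therefore converges to
$Tf$ almost everywhere, and Fatou's lemma applies.
\end{proof}

\section{Multipliers on the three scales}\label{mult}

We write $m\in R\m_1$ if the set $\{m(\xi),\xi m'(\xi):\xi\ne0\}$ is $R$-bounded.
We consider symbols satisfying one of two conditions:
\begin{itemize}
\item[(H1)] $m\in\m_2$, and $m$ is an $L^p$-multiplier for some $p\in(1,\infty)$;
\item[(H2)] $X$ and $Y$ are UMD spaces, and $m\in R\m_1$.
\end{itemize}

\subsection{The UMD case}
This subsection is needed only for case (iii) of Theorem \ref{main}. We use the
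elementary properties of UMD spaces and $R$-bounded sets from \cite{HNVW}, and
Weis' theorem \cite[Theorem 3.4]{We01}: \emph{under {\rm(H2)}, $m$ is an
$L^2$-multiplier, of norm at most $C_{X,Y}$ times the $R$-bound above.}

\begin{lemma}\label{umd}
Under {\rm(H2)} we have $\|m(D)f\|_{\Phi(Y)}\lesssim\|f\|_{\Phi(X)}$ for all
$f\in L^2(X)\cap\Phi(X)$.
\end{lemma}

\begin{proof}
We factor $m(D)$ through multipliers satisfying (H1). Let $(\eps_j)_{j\in\Z}$ be a
Rademacher sequence, and let $\Rad(X)$ be the closed span of the vectors
$\eps_jx$ in the $X$-valued $L^2$-space. It is a UMD space. Choose an even
$\rho\in\cD(\dot\R)$ equal to $1$ on $\supp\varphi$, and put
$\rho_j:=\rho(2^{-j}\cdot)$. Define $U(\xi):X\to\Rad(X)$ and
$V(\xi):\Rad(Y)\to Y$ by
\[
U(\xi)x:=\sum_j\eps_j\rho_j(\xi)x,\qquad
V(\xi)\sum_j\eps_jy_j:=\sum_j\rho_j(\xi)y_j .
\]
The supports of the $\rho_j$ have bounded overlap, so $U,V\in\m_2$. Weis' theorem,
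applied to the scalar symbols $\sum_j\pm\rho_j$ and averaged over the signs, shows
that $U$ is an $L^2$-multiplier. The same bound for the space $Y^*$ shows, by
duality, that $V$ is one. The Riesz projection $\Pi:=\one_{(0,\infty)}(D)$ is
bounded on $L^2(\Rad(X))$. Thus Corollary \ref{apriori} applies to $U(D)$, $V(D)$
and $\Pi$.

For $|\theta|\le2$ put
\[
S_j(\theta):=2^j(m\varphi_j)'(2^j\theta)
=\varphi'(\theta)\,m(2^j\theta)
+\frac{\varphi(\theta)}{\theta}\,2^j\theta\,m'(2^j\theta).
\]
By the fundamental theorem of calculus,
\begin{equation}\label{ftc}
(m\varphi_j)(\xi)
=\int_{-2}^2S_j(\theta)\,\rho_j(\xi)^2\,\one_{(0,\infty)}(\xi-2^j\theta)\ud\theta .
\end{equation}
Fix $N$, and define operators on the Rademacher spaces by
\[
S_\theta\sum_j\eps_jx_j:=\sum_{|j|\le N}\eps_jS_j(\theta)x_j,\qquad
W_\theta(t)\sum_j\eps_jx_j:=\sum_j\eps_je^{i2^j\theta t}x_j .
\]
By $R$-boundedness, $\|S_\theta\|$ is bounded independently of $\theta$ and $N$. By
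the contraction principle, $\|W_\theta(t)^{\pm1}\|\le2$. Let these operators act
pointwise on functions of $t$. Then \eqref{ftc} says that
\[
\zeta_N(D)m(D)f=\int_{-2}^2V(D)\,S_\theta\,W_\theta\,\Pi\,W_\theta^{-1}\,U(D)f\ud\theta .
\]
This is checked on the Fourier side for $f\in\cS(X)$, and it extends to $L^2(X)$ by
density. The integrand is continuous in $\theta$ with values in $L^2(Y)$.

Each factor is bounded both in the $L^2$-norm and in the $\Phi$-norm, uniformly in
$\theta$ and $N$. By \eqref{LL},
$\|\zeta_N(D)m(D)f\|_{\Phi(Y)}\lesssim\|f\|_{\Phi(X)}$. Let $N\to\infty$ along an
almost everywhere convergent subsequence, and use Fatou's lemma.
\end{proof}

\subsection{Sequences of symbols}

\begin{proposition}\label{seq}
Let $(m_j)_{j\ge0}$ be symbols. Assume either that they satisfy {\rm(H1)} with a
common $p$ and uniform bounds, or that they all equal one symbol satisfying
{\rm(H2)}. Then the operators $m_j(D)$ are defined on $\Phi(X)$ and uniformly
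bounded from $\Phi(X)$ to $\Phi(Y)$. Moreover, the map
$(f_j)\mapsto(m_j(D)f_j)$ is bounded from $\LL(X)$ to $\LL(Y)$.
\end{proposition}

\begin{proof}
Let $1<r<\infty$. We first show that, for $f_j\in L^\infty_c(X)$,
\begin{equation}\label{vv}
\Big\|\Big(\sum_{j\le N}|m_j(D)f_j|^r\Big)^{1/r}\Big\|_\Phi
\le C\Big\|\Big(\sum_{j\le N}|f_j|^r\Big)^{1/r}\Big\|_\Phi ,
\end{equation}
with $C$ independent of $N$. Under (H1), Corollary \ref{apriori} for the space
$L^r$ shows that the $m_j$ are $L^r$-multipliers with uniformly bounded norms. By
Fubini's theorem, $\diag(m_0,\dots,m_N)$ satisfies (H1) with exponent $r$ between
the $\ell^r$-sums of copies of $X$ and of $Y$, uniformly in $N$. Apply Corollary
\ref{apriori} to this symbol. Under (H2), the symbol acting coordinatewise from
$\ell^r(X)$ to $\ell^r(Y)$ satisfies (H2), by the Kahane-Khintchine inequality and
Fubini's theorem. Apply Lemma \ref{umd} to it.

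Now fix $m=m_j$ and $f\in\Phi(X)$. The truncations \eqref{trunc} converge to $f$
in $L^1_\omega(X)$. We claim that $(m(D)f^{[n]})_n$ is a Cauchy sequence in
$L^1_\omega(Y)$. Otherwise there are $\delta>0$ and $n_1<n_2<\cdots$ such that the
functions $e_k:=f^{[n_{2k}]}-f^{[n_{2k-1}]}$ satisfy
$\|m(D)e_k\|_{L^1_\omega}\ge\delta$. The $e_k$ are restrictions of $f$ to disjoint
sets. Use the Cauchy-Schwarz inequality, \eqref{emb}, and \eqref{vv} for the
constant sequence $m$ with $r=2$. For every $N$ we get
\[
\delta\sqrt N
\le\frac1{\sqrt N}\sum_{k=1}^N\|m(D)e_k\|_{L^1_\omega}
\le\Big\|\Big(\sum_{k=1}^N|m(D)e_k|^2\Big)^{1/2}\Big\|_{L^1_\omega}
\lesssim\|f\|_{\Phi(X)},
\]
which is impossible.

By Lemma \ref{calc}(iv), $m(D)f$ is defined and is the limit of $m(D)f^{[n]}$ in
$L^1_\omega(Y)$. Passing to an almost everywhere convergent subsequence and using
Fatou's lemma, we obtain \eqref{vv} for all $f_j\in\Phi(X)$. With a single nonzero
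term, this gives the uniform bound on $\Phi(X)$, and hence the bound on
$\ell^q(\Phi(X))$. Letting $N\to\infty$ gives the bound on $\Phi(\ell^r(X))$.
\end{proof}

\begin{remark}\label{dyadic}
Suppose that $m_j$ satisfies the assumptions of Lemma \ref{kernel} with
$\lambda=2^j$ and with $K$ independent of $j$. Then $[m_j]\lesssim K$ and
$\|\cF^{-1}m_j\|_{L^1}\lesssim K$, so Proposition \ref{seq} applies. This is the
case for $m_j=m\chi_j$ with $m\in\widetilde\m_2$. It is also the case for the
scalar symbols
\begin{equation}\label{sigmas}
\sigma_j(\xi):=i2^{-j}\xi\,\chi_j(\xi),\qquad
\tilde\sigma_j(\xi):=\frac{i2^j\xi}{1+\xi^2}\,\chi_j(\xi).
\end{equation}
\end{remark}

\subsection{The multiplier theorem}

\begin{theorem}\label{multiplier}
The operator $m(D)$ is defined on $\E(X)$ and bounded from $\E(X)$ to $\E(Y)$ in
each of the following cases:
\begin{itemize}
\item[(i)] $m\in\widetilde\m_2$, and $\E$ is a dyadic space;
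\item[(ii)] $m$ satisfies {\rm(H1)} or {\rm(H2)}, and $\E$ is $\Phi$ or a dyadic
space.
\end{itemize}
\end{theorem}

\begin{proof}
The case $\E=\Phi$ is contained in Proposition \ref{seq}. Let $f$ belong to a
dyadic space $\E(X)$. Put $m_j:=m\chi_j$ in case (i) and $m_j:=m$ in case (ii).
By Proposition \ref{seq}, the functions $g_j:=m_j(D)\psi_j(D)f$ are defined, and
\begin{equation}\label{gj}
\|(2^{js}g_j)_j\|_{\LL(Y)}\lesssim\|f\|_{\E(X)} .
\end{equation}
By Lemma \ref{calc}, $\hat g_j=m\psi_j\hat f$ on $\dot\R$, and therefore
$g_j=\chi_j(D)g_j$. For $\phi\in\cS$ it follows that
\[
|g_j(\phi)|\le\|g_j\|_{L^1_\omega}\,\sup_t\,(1+|t|)\,|\chi_j(-D)\phi(t)| .
\]
The first factor is $O(2^{-js})$. For every $n$, the second is at most $2^{-jn}$
times a Schwartz seminorm of $\phi$. So $g:=\sum_jg_j$ converges in $\cS'(Y)$.

The series $\sum_j\hat g_j$ is locally finite. Hence $g\in\cG(Y)$ and
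$\hat g=m\hat f$ on $\dot\R$, that is, $g=m(D)f$. By Lemma \ref{calc} again,
$\psi_j(D)g=g_j$. Thus \eqref{gj} is the required estimate.
\end{proof}

\section{Maximal regularity of the integro-differential equation}\label{app}

Let $A,B,P$ be closed operators on $X$, with domains carrying the graph norms, and
assume that $Y:=D_A\hookrightarrow D_B,D_P$. Let
$\hat c\in L^\infty(\cL(Y,X))$ be a symbol, and put $c\ast u:=\hat c(D)u$. We
assume throughout that
\[
b(\xi):=-\xi^2P+i\xi B+A+\hat c(\xi)\in\cL(Y,X)
\]
is invertible for every $\xi\ne0$. Set $a:=b^{-1}$, with values in $\cL(X,Y)$, and
\[
a_0:=\xi Ba,\qquad a_1:=\xi^2Pa,\qquad a_2:=\xi Pa,\qquad d:=\xi a,
\]
all four with values in $\cL(X)$.

A \emph{solution} of \eqref{P} is an element $u\in\cG(Y)$ such that $c\ast u$ is
defined and \eqref{P} holds. The equation has \emph{$\E$-maximal regularity} if,
for every $f\in\E(X)$, it has exactly one solution $u\in\E(Y)$, and the four terms
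on the left of \eqref{P} belong to $\E(X)$. A solution is \emph{strong} if
\[
u\in L^1_{loc}(Y)\cap W^{1,1}_{loc}(D_B\cap D_P),\qquad
Pu'\in W^{1,1}_{loc}(X),\qquad c\ast u\in L^1_{loc}(X).
\]
In that case $(Pu')'+Bu'+Au+c\ast u=f$ almost everywhere.

Let $f\in\cG(X)$ and $u\in\cG(Y)$. The distribution
$f-\partial P\partial u-B\partial u-Au$ lies in $\cG(X)$, and it equals
$\hat c(D)u$ exactly when $b\hat u=\hat f$ on $\dot\R$. So Lemma \ref{calc}(iii)
gives
\begin{equation}\label{equiv}
u\text{ solves }\eqref{P}\iff u=a(D)f .
\end{equation}
In that case
\begin{equation}\label{terms}
\begin{aligned}
B\partial u&=ia_0(D)f,&\qquad\partial P\partial u&=-a_1(D)f,\\
P\partial u&=ia_2(D)f,&\partial u&=id(D)f .
\end{aligned}
\end{equation}

\begin{lemma}\label{symbols}
Let $Z$ be a Banach space, $L\in\cL(Y,Z)$, $n\in\{0,1,2\}$ and $m:=\xi^nLa$.
\begin{itemize}
\item[(i)] Let $a,a_0,a_1,m$ be bounded. If $\hat c\in\m_2$, then $m\in\m_2$. If
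$\hat c\in\widetilde\m_2$, then $m\in\widetilde\m_2$.
\item[(ii)] Let $a,a_0,a_1,m$ be $R$-bounded. If $\hat c\in R\m_1$, then
$m\in R\m_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Put
\[
e_1:=\xi b'a=-2a_1+ia_0+\xi\hat c'a,\qquad
e_2:=\xi^2b''a=-2a_1+\xi^2\hat c''a ,
\]
where $e_2$ is needed only for (i). From $a'=-ab'a$ and $a''=2ab'ab'a-ab''a$ we get
\[
\xi m'=m\,(n-e_1),\qquad
\xi^2m''=m\,\big(n(n-1)-2ne_1+2e_1^2-e_2\big).
\]
Boundedness and $R$-boundedness are preserved by sums and products. This proves
(ii) and the first part of (i).

If $\hat c\in\widetilde\m_2$, then $b'$ and $b''$ are bounded near $0$, and hence so
are $a'$ and $a''$. The identity $a(\xi)-a(\eta)=a(\xi)(b(\eta)-b(\xi))a(\eta)$
shows that $a$ has a limit at $0$. These properties pass to $m$.
\end{proof}

\begin{theorem}\label{main}
Let $\Phi$ be admissible, $s\in\R$, $q\in[1,\infty]$ and $r\in(1,\infty)$. Assume
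one of the following.
\begin{itemize}
\item[(i)] $\hat c\in\widetilde\m_2$, the functions $a,a_0,a_1$ are bounded, and
$\E\in\{B^{s,q}_\Phi,F^{s,r}_\Phi\}$.
\item[(ii)] $\hat c\in\m_2$, the equation \eqref{P} has $L^p$-maximal regularity
for some $p\in(1,\infty)$, and $\E\in\{\Phi,B^{s,q}_\Phi,F^{s,r}_\Phi\}$.
\item[(iii)] $X$ is a UMD space, $\hat c\in R\m_1$, the functions $a,a_0,a_1$ are
$R$-bounded, and $\E\in\{\Phi,B^{s,q}_\Phi,F^{s,r}_\Phi\}$.
\end{itemize}
Then \eqref{P} has $\E$-maximal regularity. The solution is unique in all of
$\cG(Y)$, and the norms of $u$ in $\E(Y)$ and of
\[
\partial P\partial u,\quad B\partial u,\quad Au,\quad c\ast u,\quad P\partial u
\]
in $\E(X)$ are bounded by a constant times $\|f\|_{\E(X)}$.

Suppose in addition that $d$ is bounded. When $\E=\Phi$, suppose also that $d$ is
an $L^p$-multiplier in case {\rm(ii)}, and that $d$ is $R$-bounded in case
{\rm(iii)}. Then $\partial u\in\E(X)$. If moreover $\E(X)\subset L^1_{loc}(X)$, as
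happens for $\E=\Phi$ and for $s>0$, then $u$ is a strong solution,
$\partial u=u'$ and $(Pu')'\in\E(X)$.
\end{theorem}

\begin{proof}
{\it Maximal regularity.} We check that Theorem \ref{multiplier} applies to
$a,a_0,a_1$ and to
\[
a_2=\frac{\xi}{1+\xi^2}\,(Pa+a_1).
\]
In case (i) these symbols are bounded, so they lie in $\widetilde\m_2$ by Lemma
\ref{symbols}.

In case (ii), \eqref{equiv} and \eqref{terms} show that $a,a_0,a_1$ are
$L^p$-multipliers. So is $a_2$, because $\xi/(1+\xi^2)$ is the transform of the
integrable function $\frac i2\sgn(t)e^{-|t|}$. All four symbols are therefore
bounded, and by Lemma \ref{symbols} they satisfy (H1).

In case (iii) they are $R$-bounded, and $Y$ is a UMD space, being isomorphic to a
closed subspace of $X\oplus X$. By Lemma \ref{symbols} they satisfy (H2).

Thus $u:=a(D)f\in\E(Y)$ is defined for every $f\in\E(X)$. By \eqref{equiv} it is the
only solution in $\cG(Y)$. The estimates for $B\partial u$, $\partial P\partial u$
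and $P\partial u$ follow from \eqref{terms}. The estimate for $Au$ follows from
$A\in\cL(Y,X)$, and the one for $c\ast u$ from the equation.

{\it The derivative.} If $\E=\Phi$, then $d$ satisfies (H1) or (H2) by Lemma
\ref{symbols}, so $\partial u=id(D)f\in\Phi(X)$.

Let $\E$ be a dyadic space. For $y\in Y$ and $\lambda\ge1$ we have
$y=\lambda^{-1}d(\lambda)b(\lambda)y$. Hence
\[
|y|_X\lesssim\lambda|Py|_X+|By|_X+\lambda^{-1}|y|_Y .
\]
Apply this with $\lambda=2^j$ and $y=u_j'(t)$, where $u_j:=\psi_j(D)u$ is a smooth
$Y$-valued function. With the symbols \eqref{sigmas}, the result reads
\[
|u_j'|_X\lesssim|\tilde\sigma_j(D)(Pu_j-Pu_j'')|_X+|Bu_j'|_X+|\sigma_j(D)u_j|_Y .
\]
Multiply by $2^{js}$ and take the norm in $\LL$. By Remark \ref{dyadic},
\[
\|\partial u\|_{\E(X)}\lesssim
\|u\|_{\E(Y)}+\|B\partial u\|_{\E(X)}+\|\partial P\partial u\|_{\E(X)} .
\]

{\it Strong solutions.} Let $\E(X)\subset L^1_{loc}(X)$. Suppose that the integrals
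of a locally integrable function against all test functions lie in a closed
subspace. By mollification, the function takes its values in that subspace almost
everywhere. Apply this to $(u,Au)$ and the graph of $A$, and then to
$(\partial u,B\partial u,P\partial u)$ and the closed subspace
$\{(y,By,Py):y\in D_B\cap D_P\}$ of $X^3$. We get $u\in L^1_{loc}(Y)$ and
$\partial u\in L^1_{loc}(D_B\cap D_P)$. So $u\in W^{1,1}_{loc}(D_B\cap D_P)$ and
$Pu'=P\partial u$. Finally, $\partial P\partial u$ and $c\ast u$ lie in
$\E(X)\subset L^1_{loc}(X)$.
\end{proof}

\begin{remark}
(a) In \cite{Kr22}, the operator $\hat c(D)$ is extended from $\cS(Y)$ by
continuity in spaces $L^p_w$ with $w\in A_p$, and then by summing dyadic pieces.
Both steps preserve the identity $\cF(c\ast u)=\hat c\hat u$ on $\dot\R$. The first
does so by Lemma \ref{calc}(iv), since $L^p_w\hookrightarrow L^1_\omega$. The
second does so because the sum is locally finite on the Fourier side. Hence our
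$c\ast u$ agrees with the one in \cite{Kr22} whenever the latter is defined. Our
proof does not require $\hat c$ itself to be an $L^p$-multiplier.

(b) Cases (i) and (ii) contain the two parts of \cite[Theorem 5.4]{Kr22}, and case
(iii) is \cite[Corollary 5.5]{Kr22}, apart from the extra hypothesis on $d$ when
$\E=\Phi$. That hypothesis is necessary. For $\Phi=L^p$, the conclusion that
$\partial u\in L^p(X)$ for all $f$ says precisely that $d$ is an $L^p$-multiplier.
The range of a continuous $L^p$-multiplier is $R$-bounded, by a theorem of Cl\'ement
and Pr\"uss \cite{ClPr01}. If $\partial u\in L^p(X)$ is included in the meaning of
$L^p$-maximal regularity, then the extra hypothesis in case (ii) holds
automatically.
\end{remark}

\section{Two particular equations}\label{cases}

\subsection{The first-order equation}
Let $P=0$, $B=I$ and $c=0$, and let $A$ be invertible and bisectorial. Then
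\[
d=a_0=\xi(i\xi+A)^{-1},\qquad a=A^{-1}(I-ia_0),\qquad a_1=0 .
\]
These functions are bounded, and they are $R$-bounded if $A$ is $R$-bisectorial.
Cases (i) and (iii) of Theorem \ref{main} give the statement in Section
\ref{intro}, with no extra hypothesis on $d$.

\subsection{A second-order equation with a solution that is not strong}
Let $X:=\ell^4\oplus\ell^2$, which is a UMD space. Let $H$ be multiplication by
$(2^n)_{n\ge1}$, and note that $H^{-1}$ maps $\ell^4$ boundedly into $\ell^2$. Take
$B=0$, $c=0$ and
\[
A(x,y):=(Hx,\,H(y-x)),\qquad P(x,y):=-(H^{-1}x,\,H^{-1}(y-x)),
\]
where $A$ has its maximal domain in $X$. Then $P$ is bounded, and $A$ is densely
defined, with bounded inverse $A^{-1}(v,w)=(H^{-1}v,H^{-1}v+H^{-1}w)$.

With $H$ acting on both components, $b(\xi)=(I+\xi^2H^{-2})A$. Therefore
\[
Aa(\xi)=H^2(\xi^2+H^2)^{-1},\qquad a_0=0,\qquad a_1=Aa-I .
\]
Diagonal operators with uniformly bounded entries form an $R$-bounded set on
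$\ell^4$ and on $\ell^2$. So the assumptions of case (iii) hold, and consequently
those of case (ii) hold too. Further,
\[
d(\xi)(v,w)=(Q_\xi v,\ Q_\xi v+Q_\xi w),\qquad
Q_\xi:=\diag\Big(\frac{2^n\xi}{\xi^2+4^n}\Big).
\]
Since $\sup_\xi\sum_n2^n|\xi|/(\xi^2+4^n)<\infty$, the function $d$ is bounded in
$\cL(X)$.

Let $0\ne\hat\phi\in\cD(\R)$, and put
\[
f(t):=\phi(t)\big((n^{-1/2}e^{i2^nt})_{n\ge1},\ 0\big).
\]
Then $|f|$ is a constant multiple of $|\phi|\lesssim\omega$, so $f\in\Phi(X)$ for
every admissible $\Phi$. The $n$-th coordinate of the second component of
$\partial u=id(D)f$ is $n^{-1/2}e^{i2^nt}\phi_n(t)$, where
\[
\hat\phi_n(\eta)=\frac{i(1+2^{-n}\eta)}{1+(1+2^{-n}\eta)^2}\,\hat\phi(\eta).
\]
Thus $\phi_n\to\frac i2\phi$ uniformly. At every $t$ with $\phi(t)\ne0$, these
coordinates fail to be square summable. Hence $\partial u\notin L^1_{loc}(X)$, and
$u$ is not a strong solution. So for every admissible $\Phi$, boundedness of $d$
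alone does not give the last assertions of Theorem \ref{main} with $\E=\Phi$.

\end{document}
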